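\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{slashed}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tube}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ns}{\mathsf{n}_{\mathrm{s}}}
\newcommand{\nf}{\mathsf{n}_{\mathrm{f}}}
\newcommand{\nv}{\mathsf{n}_{\mathrm{v}}}

\title{Absence of worldline quantum energy inequalities\\ in higher-dimensional conformal field theories}
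\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional conformal field theories obey state-independent lower bounds on time averages of the energy density, known as quantum energy inequalities (QEIs). We show that this fails in $d\geq4$ dimensions whenever the theory has a scalar primary of dimension below $d-1$, or one specific coefficient in the three-point function of the stress-energy tensor is nonzero. In four dimensions, a QEI therefore forces a conformal collider bound to be saturated. The averaged energy density is unbounded below for every sampling function with a nondegenerate zero, and for generic strictly positive sampling functions. For all $d\geq3$ we exclude bounds of the type known from free fields, also in theories which are conformal only at short distances. Examples include $\mathcal N=4$ super Yang--Mills theory and, for the second result, the three-dimensional Ising model.
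\end{abstract}

\section{Introduction}

The Hamiltonian of a relativistic quantum field theory is a positive operator, but its density $T_{00}$ is not \cite{EGJ65}. What may survive of classical positivity is a lower bound on averages along the worldline of an observer. Such a quantum energy inequality (QEI) states that for every real test function $g$ there is a finite constant $c_g$ with
\begin{equation}\label{eq:qei}
  \int dt\, g(t)^2\,\langle\psi,T_{00}(t,\mathbf 0)\psi\rangle\ \geq\ -c_g\|\psi\|^2
\end{equation}
for all sufficiently regular vectors $\psi$. Inequalities of this kind go back to Ford \cite{For78}. They replace the pointwise energy conditions of general relativity in semiclassical arguments; see the review \cite{KS20}.

The inequality \eqref{eq:qei} holds for the minimally coupled free scalar field \cite{FE98} and for the free Dirac and Maxwell fields \cite{FM03,FP03}. In two dimensions it is compatible with interaction: it holds in unitary conformal field theories (CFTs) \cite{FH05} and in integrable models with constant scattering function \cite{BCF13,BCM24}.

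In higher dimensions, Olum and Graham found static negative energy densities near a domain wall \cite{OG03}. Fewster therefore suggested that worldline QEIs are special to free fields and to two-dimensional CFTs \cite{Few05}. Interacting CFTs in $d\geq3$ dimensions are the natural test of this expectation, and to our knowledge the validity of \eqref{eq:qei} has remained open for them. The conformally coupled free scalar violates \eqref{eq:qei} \cite{FO08}, but the proof puts arbitrarily many particles into one mode, and this mechanism appears to break down in the presence of interaction \cite{FFKP24}. For averages over spacetime regions, state-independent bounds have in fact been conjectured \cite{FLP16,FFKP24}, and approximately state-independent bounds on the null energy, integrated over all transverse directions, have been derived \cite{FR25}.

This article answers the worldline question in the negative. We consider a CFT with a primary field $X$ of twist less than $d-1$ for which a single three-point coefficient $\kappa_X$ is nonzero. There are two main results. First, for $d\geq4$ the inequality \eqref{eq:qei} fails for every $g$ with a simple zero, and the averaged energy density is also unbounded below for generic strictly positive sampling functions (Theorem~\ref{thm:main}). Second, for all $d\geq3$ there is no bound in which $c_g$ is controlled by the Sobolev norm of order $d/2$, as it is in all the QEIs quoted above. This extends to every Wightman theory which has the CFT as a short-distance limit (Theorem~\ref{thm:canonical}).

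The coefficient $\kappa_X$ never vanishes for a scalar field. For the stress-energy tensor in four dimensions it is a positive multiple of the coefficient $\ns$ of the free scalar structure in $\langle TTT\rangle$. So a QEI forces the conformal collider bound $\ns\geq0$ of Hofman and Maldacena \cite{HM08} to be saturated. According to bootstrap arguments which we do not use, this happens only in free theories \cite{Zhi14,Mel19}.

The obstruction is the second moment $\int dt\,t^2\langle T_{00}\rangle$, which a QEI forces to be nonnegative. We make it negative with a single application of $X$ to the vacuum, so that only three-point functions enter. The closest earlier result is that of Freivogel and Stoffels \cite{FS25}. They studied such moments along light rays and found, for the conformally coupled free scalar, that the second moment is not positive when $d\geq4$. Theorem~\ref{thm:null} extends this to general CFTs. The technique of fixing the matrix elements of the stress-energy tensor by symmetry, and then disproving a QEI on superpositions of vectors with different rapidities, is due to Bostelmann, Cadamuro and Mandrysch \cite{BC16,BCM24}.

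Section~\ref{sec:prelim} fixes the setting. We compute the relevant matrix elements on a light ray in Section~\ref{sec:null} and pass to timelike lines in Section~\ref{sec:timelike}. The main results are proved in Section~\ref{sec:main} and applied in Section~\ref{sec:examples}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We work on Minkowski space $\R^d$, $d\geq3$, and abbreviate $\nu:=(d-2)/2$. In the coordinates $u=x^0+x^1$, $v=x^0-x^1$, $x_\perp\in\R^{d-2}$, the Minkowski square is $x^2=uv-|x_\perp|^2$. The product $x\cdot y$ is extended bilinearly to $\C^d$. In these coordinates, we define the future-directed null vectors
\begin{equation}
  k:=(1,0,0),\qquad n_\beta:=(|\beta|^2,1,\beta)\quad(\beta\in\R^{d-2}),\qquad n:=n_0 .
\end{equation}
They satisfy
\begin{equation}\label{eq:products}
  k\cdot n_\beta=\tfrac12,\qquad n_\beta\cdot n_{\beta'}=\tfrac12|\beta-\beta'|^2,
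\end{equation}
and $e_0=k+n$ is the unit vector of the time axis. The spatial reflection $x^{d-1}\mapsto-x^{d-1}$ is denoted by $R$; it fixes $k$ and $n$.

We write $V_+$ for the open forward cone and $\Tube:=\R^d+iV_+$ for the forward tube. For $z\in\pm\Tube$ one has $-z^2\notin(-\infty,0]$. Powers of such numbers always refer to the principal branch.

\subsection{Wightman fields and energy inequalities}

Consider a Wightman theory \cite{SW64} with vacuum $\Omega$ and Hamiltonian $P^0$. Let $\cD$ be the domain generated from $\Omega$ by the fields, smeared with Schwartz functions. Let $T_{\mu\nu}$ be the stress-energy tensor and $T(x;e):=T_{\mu\nu}(x)e^\mu e^\nu$. For $\psi\in\cD$, translation invariance and temperedness imply that $x\mapsto\langle\psi,T(x;e)\psi\rangle$ is smooth and polynomially bounded. Hence we can define
\begin{equation}
  p_\psi(t):=\langle\psi,T(te_0;e_0)\psi\rangle,\qquad
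  \langle\psi,T_{00}(f)\psi\rangle:=\int dt\,f(t)p_\psi(t),\quad f\in\cS(\R).
\end{equation}
With $\tilde g$ the Fourier transform of $g$, we also set
\begin{equation}
  \|g\|_{d/2}^2:=\int d\omega\,(1+\omega^2)^{d/2}|\tilde g(\omega)|^2,\qquad
  |g|_{d/2}^2:=\int d\omega\,|\omega|^{d}\,|\tilde g(\omega)|^2 .
\end{equation}

\begin{defn}
The theory satisfies a \emph{QEI} if for every real $g\in C_0^\infty(\R)$ there is $c_g<\infty$ such that \eqref{eq:qei} holds for all $\psi\in\cD$. The QEI is called \emph{canonical} if one can take $c_g=C\|g\|_{d/2}^2$ with $C$ independent of $g$.
\end{defn}

\subsection{Primary fields and their three-point functions}\label{sec:primaries}

By a CFT we mean a conformally covariant Wightman theory whose stress-energy tensor is a symmetric, traceless, conserved primary field of dimension $d$. Throughout, $X$ is a hermitian symmetric traceless primary field, other than a multiple of the identity, with rank $\ell\geq0$, dimension $\Delta$ and \emph{twist} $\tau:=\Delta-\ell$. The choice $X=T$ is allowed. Unitarity gives $\Delta\geq\nu$.

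We write $X(x;\epsilon)$ for the contraction of all indices with a null vector $\epsilon\in\C^d$. By the spectrum condition, $X(x;\epsilon)\Omega$ extends holomorphically to $z\in\Tube$. The vectors $X(z;\epsilon)\Omega$ lie in $\cD$, because $p\mapsto e^{ip\cdot z}$ agrees with a Schwartz function near the closed forward cone. Their linear span is denoted by $\cE_X$. It is invariant under translations and under the unitary dilations.

For $x_1\in-\Tube$, $x_2\in\Tube$ and $x_3\in\R^d$, the three-point function is
\begin{equation}
  W(x_1,x_2,x_3;\epsilon_1,\epsilon_2,\epsilon_3):=
  \big\langle X(\bar x_1;\bar\epsilon_1)\Omega,\ T(x_3;\epsilon_3)\,X(x_2;\epsilon_2)\Omega\big\rangle .
\end{equation}
We do not assume parity symmetry, and work with the even part
\[
 W_+(x_i;\epsilon_i):=\tfrac12\big(W(x_i;\epsilon_i)+W(Rx_i;R\epsilon_i)\big).
\]
With $x_{ij}:=x_i-x_j$, put
\begin{gather}
  V_1:=\frac{\epsilon_1\cdot x_{12}}{x_{12}^2}-\frac{\epsilon_1\cdot x_{13}}{x_{13}^2},\qquad
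  H_{ij}:=\frac{\epsilon_i\cdot\epsilon_j}{x_{ij}^2}-2\,\frac{(\epsilon_i\cdot x_{ij})(\epsilon_j\cdot x_{ij})}{(x_{ij}^2)^2},\\
  S(x_1,x_2,x_3):=(-x_{12}^2)^{\nu-\tau}(-x_{13}^2)^{-\nu}(-x_{23}^2)^{-\nu},
\end{gather}
and define $V_2$, $V_3$ by cyclic permutation. The classification of conformal three-point functions \cite[Sec.~4]{CPPR11} says that, for null $\epsilon_i$,
\begin{equation}\label{eq:3pt}
  W_+=\Pi(V_1,V_2,V_3,H_{12},H_{13},H_{23})\,S(x_1,x_2,x_3).
\end{equation}
Here $\Pi$ is a polynomial with constant coefficients, each monomial of which has degrees $\ell,\ell,2$ in $\epsilon_1,\epsilon_2,\epsilon_3$. The formula is usually stated at Euclidean points, and extends to our domain by analyticity. Apart from dilation covariance, it is the only consequence of conformal symmetry used in Sections~\ref{sec:null}--\ref{sec:main}.

Let $\cF$ be the space of finite formal sums $c=\sum_ic_i[z_i,\epsilon_i]$ with $c_i\in\C$, $z_i\in\Tube$ and $\epsilon_i$ null. Orthochronous Poincar\'e transformations, including $R$, act on the labels. We set $\Psi c:=\sum_ic_iX(z_i;\epsilon_i)\Omega$ and, for $x,e\in\R^d$,
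\begin{equation}\label{eq:rho}
\begin{aligned}
  \rho_c(x;e)&:=\sum_{i,j}\bar c_ic_j\,W_+(\bar z_i,z_j,x;\bar\epsilon_i,\epsilon_j,e)\\
  &\phantom{:}=\tfrac12\langle\Psi c,T(x;e)\Psi c\rangle+\tfrac12\langle\Psi Rc,T(Rx;Re)\Psi Rc\rangle .
\end{aligned}
\end{equation}
This function is real, smooth in $x$, and Poincar\'e covariant. It is a traceless quadratic form in $e$, and hence determined by its values for null $e$.

\begin{defn}\label{def:kappa}
With $\chi:=X(ie_0;n)\Omega$, let $\kappa_X:=\langle\chi,T(0;k)\chi\rangle\in\R$. We call $X$ \emph{obstructing} if
\begin{equation}
  \tau<d-1\qquad\text{and}\qquad\kappa_X\neq0 .
\end{equation}
\end{defn}

Up to normalization, $\kappa_X$ is the coefficient of $\langle X_{v\dots v}\,T_{uu}\,X_{v\dots v}\rangle$ with all three points in the $(u,v)$-plane. This configuration is fixed by $R$, so that $W=W_+$ there.

\section{The stress-energy tensor on a light ray}\label{sec:null}

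The polynomial $\Pi$ contains several model-dependent constants. We now describe a family of vectors in which only $\kappa_X$ contributes to $T_{uu}$ on the light ray $\R k$. The field $X$ is placed on a complexified null line which meets this ray, and is polarized along that line. The coordinates are adapted from the conformal map in \cite{HM08} that takes a null plane to null infinity. For $a,r>0$ and $\beta\in\R^{d-2}$, set
\begin{equation}\label{eq:family}
  z(a,r,\beta):=i\,(ak+r^{-1}n_\beta)\in\Tube,\qquad \alpha:=\tau+2\ell-\nu\geq0 .
\end{equation}

\begin{prop}\label{prop:form}
Let $z_i=z(a_i,r_i,\beta_i)$ for $i=1,2$, and put $A:=a_1+a_2$, $B:=|\beta_1-\beta_2|^2$. Then for all $s\in\R$,
\begin{equation}\label{eq:form}
  W_+(\bar z_1,z_2,sk;n_{\beta_1},n_{\beta_2},k)
  =\frac{4^{\alpha-\ell-1}\,\kappa_X\,(r_1r_2)^{\tau+2\ell}A^{2\ell+2}}
  {\big(A(r_1+r_2)+B\big)^{\alpha}\,(a_1-is)^{\nu+2}(a_2+is)^{\nu+2}} .
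\end{equation}
\end{prop}

\begin{proof}
Write $n_i=n_{\beta_i}$, $x_i=w_ik+v_in_i$ for $i=1,2$, and $x_3=sk$. Let $\delta:=w_1-w_2$ and $q:=x_{12}^2$. From \eqref{eq:products} we have
\begin{gather*}
  x_{i3}^2=v_i(w_i-s),\qquad n_i\cdot x_{i3}=\tfrac12(w_i-s),\qquad k\cdot x_{i3}=\tfrac12v_i,\\
  q=\delta(v_1-v_2)-v_1v_2B,\qquad n_1\cdot x_{12}=\tfrac12(\delta-v_2B),\qquad n_2\cdot x_{12}=\tfrac12(\delta+v_1B).
\end{gather*}
Inserting these into the definitions gives
\begin{gather*}
  H_{13}=H_{23}=0,\qquad V_3=\frac{\delta}{2(s-w_1)(s-w_2)},\\
  V_1=\frac{v_2\,\delta}{2v_1q},\qquad V_2=\frac{v_1\,\delta}{2v_2q},\qquad H_{12}=-\frac{\delta^2}{2q^2}=-2V_1V_2 .
\end{gather*}
Only the monomials $(V_1V_2)^{\ell-m}H_{12}^mV_3^2$ survive. Hence $\Pi$ is a constant multiple of $\delta^{2\ell+2}q^{-2\ell}(s-w_1)^{-2}(s-w_2)^{-2}$.

For $x_1=\bar z_1$ and $x_2=z_2$ we have $w_1=-ia_1$, $v_1=-i/r_1$, $w_2=ia_2$, $v_2=i/r_2$. Therefore $\delta=-iA$, $(s-w_1)(s-w_2)=(a_1-is)(a_2+is)$, and
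\[
  -q=\frac{A(r_1+r_2)+B}{r_1r_2},\qquad -x_{13}^2=\frac{a_1-is}{r_1},\qquad -x_{23}^2=\frac{a_2+is}{r_2}.
\]
Now \eqref{eq:3pt} yields \eqref{eq:form} up to a constant factor. That factor is fixed by Definition~\ref{def:kappa}, which is the case $a_i=r_i=1$, $\beta_i=0$, $s=0$.
\end{proof}

For $\kappa_X>0$, the diagonal of \eqref{eq:form} is positive everywhere on the ray. The interference terms nevertheless make the second moment negative.

\begin{thm}\label{thm:null}
Let $X$ be obstructing. Then there is $c\in\cF$ with $\rho_c(sk;k)=O(|s|^{-d-2})$ and
\begin{equation}\label{eq:nullneg}
  \int ds\,s^2\rho_c(sk;k)<0 .
\end{equation}
\end{thm}

\begin{proof}
We look for $c$ in the span of the elements $[z(a,r,\beta),n_\beta]$, where the decay follows from \eqref{eq:form}. Suppose that \eqref{eq:nullneg} holds for no such $c$. Then the second moment of \eqref{eq:form} is a positive semidefinite kernel in the variables $(a,r,\beta)$.

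To compute it, shift the contour by $s\to s+\tfrac i2(a_2-a_1)$. No singularity is crossed, and
\begin{equation}\label{eq:moment}
\begin{aligned}
  \int\frac{s^2\,ds}{(a_1-is)^{\nu+2}(a_2+is)^{\nu+2}}
  &=\int ds\,\frac{s^2-\frac14(a_1-a_2)^2}{(s^2+\frac14A^2)^{\nu+2}}\\
  &=C_d\,A^{-d-1}\Big(\frac{A^2}{d-1}-(a_1-a_2)^2\Big)
\end{aligned}
\end{equation}
with $C_d>0$. Here we used $\int s^2(1+s^2)^{-\nu-2}ds=\frac1{d-1}\int(1+s^2)^{-\nu-2}ds$. Denote the bracket in \eqref{eq:moment} by $M(a_1,a_2)$. After removing the factor $(r_1r_2)^{\tau+2\ell}$, we find that
\begin{equation}\label{eq:kernel1}
  \kappa_X\,A^{2\ell+1-d}\,M(a_1,a_2)\,\big(A(r_1+r_2)+|\beta_1-\beta_2|^2\big)^{-\alpha}
\end{equation}
is positive semidefinite.

We next eliminate $r$ and $\beta$. Suppose first that $\alpha>0$, and choose $m\in\mathbb N$ with $\alpha+2m>\nu$. The operation $\partial_{r_1}^m\partial_{r_2}^m$ preserves positive semidefiniteness, being a limit of finite differences. At $r_1=r_2=\frac12$, it replaces the last factor of \eqref{eq:kernel1} by a positive multiple of $A^{2m}(A+|\beta_1-\beta_2|^2)^{-\alpha-2m}$. For any finite linear combination in the variable $a$, we obtain a continuous, integrable function of positive type of $\beta_1-\beta_2\in\R^{2\nu}$. The integral of such a function is nonnegative. Since
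\[
  \int_{\R^{2\nu}}d\beta\,A^{2m}(A+|\beta|^2)^{-\alpha-2m}=\mathrm{const}\cdot A^{\nu-\alpha}
\]
with a positive constant, the kernel
\begin{equation}\label{eq:kernel2}
  \kappa_X\,A^{-1-\tau_*}M(a_1,a_2)
\end{equation}
is positive semidefinite for $\tau_*:=\tau$. If $\alpha=0$, then $\ell=0$, and \eqref{eq:kernel1} already has the form \eqref{eq:kernel2} with $\tau_*:=d-2$. In both cases $\tau_*<d-1$.

Finally, introduce rapidities by $a_i=e^{2\theta_i}$, so that $A=2\sqrt{a_1a_2}\cosh(\theta_1-\theta_2)$. Removing powers of $a_1a_2$ from \eqref{eq:kernel2} shows that $\kappa_Xh$ is of positive type, where
\begin{equation}
  h(\theta):=(\cosh\theta)^{1-\tau_*}\Big(\frac1{d-1}-\tanh^2\theta\Big).
\end{equation}
As $h(0)>0$ and $\kappa_X\neq0$, we must have $\kappa_X>0$. So $h$ is of positive type, and
\begin{equation}\label{eq:fejer}
  \int_{-L}^{L}d\theta\,\Big(1-\frac{|\theta|}{L}\Big)h(\theta)=\frac1L\int_0^L\!\!\int_0^L d\theta_1d\theta_2\,h(\theta_1-\theta_2)\geq0\qquad(L>0).
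\end{equation}
If $\tau_*\leq1$, then $h$ stays below a negative constant at large $|\theta|$, and the left-hand side tends to $-\infty$. If $\tau_*>1$, we integrate the identity
\[
 \frac{d}{d\theta}\big(\tanh\theta\,(\cosh\theta)^{1-\tau_*}\big)=(\cosh\theta)^{1-\tau_*}(1-\tau_*\tanh^2\theta)
\]
and see that the left-hand side tends to
\[
  \int d\theta\,h(\theta)=\Big(\frac1{d-1}-\frac1{\tau_*}\Big)\int d\theta\,(\cosh\theta)^{1-\tau_*}<0 .
\]
Both cases contradict \eqref{eq:fejer}.
\end{proof}

\section{The connection between light rays and timelike lines}\label{sec:timelike}

In this section we transfer Theorem~\ref{thm:null} to the time axis.

\begin{thm}\label{thm:timelike}
Let $X$ be obstructing. Then there is a unit vector $\psi\in\cE_X$ with $p_\psi(t)=O(|t|^{-2d})$ and
\begin{equation}\label{eq:mu}
  \mu:=-\int dt\,t^2p_\psi(t)>0 .
\end{equation}
\end{thm}

Boosting an inertial line towards $\R k$ would leave a contribution from large $|t|$ when $d=3$. We therefore approximate the light ray by the two branches of a hyperbola, and then straighten the hyperbola by the conformal inversion $\iota(x):=-x/x^2$. Recall that $\iota$ is an involution which maps $\Tube$ onto itself, that its derivative $D\iota$ is conformal, and that
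\begin{equation}\label{eq:invdist}
  (\iota x-\iota x')^2=\frac{(x-x')^2}{x^2\,x'^2}.
\end{equation}

\begin{lem}\label{lem:inversion}
For each $c\in\cF$ there is $c^\iota\in\cF$ such that, for all $x,e\in\R^d$ with $x^2\neq0$,
\begin{equation}\label{eq:inversion}
\begin{aligned}
  \rho_{c^\iota}(x;e)&=|x^2|^{2-d}\rho_c\big(\iota x;D\iota(x)e\big),\\
  \rho_{c}(x;e)&=|x^2|^{2-d}\rho_{c^\iota}\big(\iota x;D\iota(x)e\big).
\end{aligned}
\end{equation}
In particular, $\rho_c(te_0;e_0)=O(|t|^{-2d})$.
\end{lem}

\begin{proof}
We have $V_1=\frac12(\epsilon_1\cdot\partial_1)\log(x_{12}^2/x_{13}^2)$ and $H_{ij}=-\frac12(\epsilon_i\cdot\partial_i)(\epsilon_j\cdot\partial_j)\log x_{ij}^2$. By \eqref{eq:invdist}, all $V_i$ and $H_{ij}$ are therefore invariant under $(x_i,\epsilon_i)\mapsto(\iota x_i,D\iota(x_i)\epsilon_i)$. Further, with $m(z):=(-z^2)^{-\tau}$ and $z,z'\in\Tube$,
\[
  S(\bar z,z',\iota x)=\overline{m(z)}\,m(z')\,|x^2|^{d-2}\,S(\iota\bar z,\iota z',x).
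\]
Indeed, by \eqref{eq:invdist} the quotient of the two sides has modulus one. It is holomorphic in $(\bar z,z')$, hence constant, and both sides are positive at $z=z'$.

For $c=\sum c_i[z_i,\epsilon_i]$, put $c^\iota:=\sum c_i\,m(z_i)[\iota z_i,D\iota(z_i)\epsilon_i]$. Then \eqref{eq:3pt} gives the first identity for null $e$. It follows for all $e$, since both sides are traceless quadratic forms. Replacing $x$ by $\iota x$ gives the second identity. That one yields $\rho_c(te_0;e_0)=|t|^{-2d}\rho_{c^\iota}(-e_0/t;e_0)$, which proves the decay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timelike}]
Take $c$ from Theorem~\ref{thm:null}. For $L\geq1$ and a future-directed null vector $k'$, set $k_1:=Lk$, $k_2:=Lk'$, $\eta:=2k_1\cdot k_2$, and
\[
  Z(t):=(1+t)k_1-(1-t)k_2,\qquad y(t):=\frac{Z(t)}{1-t^2}=\frac{k_1}{1-t}-\frac{k_2}{1+t}.
\]
Note that $Z(t)^2=-\eta(1-t^2)$. We study
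\begin{equation}
  I_L(k'):=\int dt\,t^2\,G(t,k'),\qquad G(t,k'):=|1-t^2|^{2-d}\rho_c\big(y(t);\dot y(t)\big).
\end{equation}

\emph{Step 1: For fixed $L$, the function $I_L$ is defined near $k'=k$ and continuous at $k$.} The integrand is jointly continuous for $t\neq\pm1$. For $|t|\geq2$, $y$ is bounded and $\dot y=O(t^{-2})$. Hence $G=O(|t|^{-2d})$, uniformly for $k'$ near $k$.

To bound $G$ near $t=\pm1$, we invert about the point $e_0$. Put
\[
  Q(t):=(1-t^2)(y(t)-e_0)^2=1-t^2-\eta-2e_0\cdot Z(t),
\]
\[
  \hat y(t):=\iota(y(t)-e_0)=\frac{(1-t^2)e_0-Z(t)}{Q(t)} .
\]
At $t=\pm1$, $k'=k$ we have $Q=\mp2L\neq0$. So $\hat y$ and its $t$-derivative are continuous in $(t,k')$ near these two points. By translation covariance and Lemma~\ref{lem:inversion}, there is a fixed $\hat c\in\cF$ with
\[
  G(t,k')=|Q(t)|^{2-d}\,\rho_{\hat c}\big(\hat y(t);\tfrac{d}{dt}\hat y(t)\big)
\]
there. Thus $G$ is bounded near both points, and dominated convergence applies.

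\emph{Step 2: $I_L(k)<0$ for large $L$.} At $k'=k$ we have $y(t)=L\sigma(t)k$ with $\sigma(t)=2t/(1-t^2)$ and $\dot\sigma(t)=2(1+t^2)/(1-t^2)^2$. Every $\sigma\neq0$ has two preimages, $t\in(-1,1)$ and $-1/t$. Summing $t^2|1-t^2|^{2-d}\dot\sigma(t)$ over both gives the weight
\[
  \Xi(\sigma)=\frac{2(t^2+t^{2d-4})(1+t^2)}{(1-t^2)^{d}}
  =\sigma^2\,\frac{(1+t^{2d-6})(1+t^2)}{2(1-t^2)^{d-2}},\qquad t\in(-1,1).
\]
With $s=L\sigma$, we obtain
\[
  L\,I_L(k)=\int ds\,L^2\,\Xi(s/L)\,\rho_c(sk;k).
\]
As $L\to\infty$, $L^2\Xi(s/L)$ tends to $s^2/2$ if $d\geq4$ and to $s^2$ if $d=3$. Since $(1-t^2)^{-1}\leq1+|\sigma|$, it is bounded by $2s^2(1+|s|)^{d-2}$. Because $\rho_c(sk;k)=O(|s|^{-d-2})$, dominated convergence and \eqref{eq:nullneg} prove the claim.

\emph{Step 3: Straightening the hyperbola.} By Steps 1 and 2, we can fix $L$ and a vector $k'$, not parallel to $k$, such that $I_L(k')<0$. Then $\eta>0$, and $x(t):=Z(t)/\eta$ is an affinely parametrized line with future-directed timelike tangent. It satisfies $x(t)^2=-(1-t^2)/\eta$ and $\iota x(t)=y(t)$. Lemma~\ref{lem:inversion} gives
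\[
  \int dt\,t^2\rho_{c^\iota}\big(x(t);\dot x\big)=\eta^{d-2}I_L(k')<0 .
\]
After a Poincar\'e transformation and a rescaling of $t$, we have found $b\in\cF$ with $\int dt\,t^2\rho_b(te_0;e_0)<0$.

Let $b_\pm:=\frac12(b\pm Rb)$ and $\psi_\pm:=\Psi b_\pm$. Since $R$ fixes the time axis, \eqref{eq:rho} and the parallelogram identity give
\[
  p_{\psi_\pm}(t)=\rho_{b_\pm}(te_0;e_0),\qquad p_{\psi_+}(t)+p_{\psi_-}(t)=\rho_b(te_0;e_0).
\]
Both functions $p_{\psi_\pm}$ are $O(|t|^{-2d})$ by Lemma~\ref{lem:inversion}, and at least one of them has negative second moment. The corresponding vector is nonzero, and we normalize it.
\end{proof}

\section{Absence of state-independent QEIs}\label{sec:main}

We can now state the main results.

\begin{thm}[No QEI for $d\geq4$]\label{thm:main}
Consider a CFT in $d\geq4$ dimensions with an obstructing primary field $X$.
\begin{enumerate}[label=(\alph*)]
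\item\label{it:zero} Let $f\in\cS(\R)$ be nonnegative, with $f(t_0)=0<f''(t_0)$ for some $t_0$. Then there are unit vectors $\psi_\lambda\in\cE_X$, with mean energy proportional to $\lambda$, such that
\begin{equation}\label{eq:growth}
  \langle\psi_\lambda,T_{00}(f)\psi_\lambda\rangle=-\tfrac12\,\mu\,f''(t_0)\,\lambda^{d-3}\,(1+o(1)),\qquad\lambda\to\infty,
\end{equation}
where $\mu>0$ does not depend on $f$. In particular, \eqref{eq:qei} fails for every real $g\in\cS(\R)$ with a simple zero, and the theory satisfies no QEI.
\item\label{it:energy} For such $f$ and $0\leq\gamma<d-3$, there is no constant $C$ with $T_{00}(f)\geq-C(1+P^0)^\gamma$ as quadratic forms on $\cE_X$.
\item\label{it:generic} The nonnegative Schwartz functions contain a dense $G_\delta$ set of functions $f$ which are strictly positive everywhere and for which $T_{00}(f)$ is unbounded below on $\cE_X$.
\end{enumerate}
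\end{thm}

The second result includes $d=3$ and does not need exact conformal symmetry. Let $X'$ be a hermitian tensor field and $T'$ the stress-energy tensor in an arbitrary Wightman theory. We say that $(X,T)$ is a \emph{short-distance limit} of $(X',T')$ if there are $\lambda_i\to\infty$ and $N_i>0$ such that, for
\begin{equation}
  X_i(x):=N_i\,X'(x/\lambda_i),\qquad T_i(x):=\lambda_i^{-d}\,T'(x/\lambda_i),
\end{equation}
the Wightman distributions $\langle X_iX_i\rangle$ and $\langle X_iT_iX_i\rangle$ converge in $\cS'$ to $\langle XX\rangle$ and $\langle XTX\rangle$. In a CFT, $(X,T)$ is a short-distance limit of itself.

\begin{thm}[No canonical QEI for $d\geq3$]\label{thm:canonical}
Let $X$ be an obstructing primary field of a CFT in $d\geq3$ dimensions. Then no Wightman theory which has $(X,T)$ as a short-distance limit satisfies a canonical QEI.
\end{thm}

We comment on the hypotheses before giving the proofs.

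\begin{rem}\label{rem:sharp}
Neither condition in Definition~\ref{def:kappa} can be relaxed. The free massless Dirac field in $d=4$ satisfies a canonical QEI \cite{FM03}. By Section~\ref{sec:examples}, its scalar ${:}\bar\psi\psi{:}$ has $\kappa\neq0$ and twist exactly $d-1$, while its stress-energy tensor has twist $d-2$ and $\kappa=0$.
\end{rem}

\begin{rem}
One may add to $T_{\mu\nu}$ a multiple of $(g_{\mu\nu}\square-\partial_\mu\partial_\nu)O$ with a scalar primary $O$. Both theorems are unaffected if $\langle XOX\rangle=0$. Theorem~\ref{thm:canonical} is also unaffected if $O$ has dimension below $d-2$, since the extra term vanishes in the short-distance limit. For dimension exactly $d-2$ a QEI can be restored, as the minimally coupled free scalar shows.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi$ and $\mu$ from Theorem~\ref{thm:timelike}. A dilation followed by a time translation yields unit vectors $\psi_{\lambda,t_0}\in\cE_X$ with
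\[
  p_{\psi_{\lambda,t_0}}(t)=\lambda^dp_\psi\big(\lambda(t-t_0)\big).
\]
The distribution of $P^0$ in $\psi_{\lambda,t_0}$ is that of $\lambda P^0$ in $\psi$.

For \ref{it:zero}, put $\psi_\lambda:=\psi_{\lambda,t_0}$. Then
\[
  \lambda^{3-d}\langle\psi_\lambda,T_{00}(f)\psi_\lambda\rangle=\int dt\,\lambda^2f(t_0+t/\lambda)\,p_\psi(t).
\]
Since $f\geq0$, we have $f'(t_0)=0$. By Taylor's theorem, $\lambda^2f(t_0+t/\lambda)$ is bounded by $\frac12\|f''\|_\infty t^2$ and converges to $\frac12f''(t_0)t^2$. Dominated convergence gives \eqref{eq:growth}. If $f=g^2$ and $t_0$ is a simple zero of $g$, then $f''(t_0)=2g'(t_0)^2>0$.

Part \ref{it:energy} follows from \eqref{eq:growth}, because $\langle\psi_\lambda,(1+P^0)^\gamma\psi_\lambda\rangle\leq\lambda^\gamma\langle\psi,(1+P^0)^\gamma\psi\rangle$ for $\lambda\geq1$.

For \ref{it:generic}, note that the cone $\cS_+$ of nonnegative Schwartz functions is completely metrizable. For $N\in\mathbb N$, consider the relatively open sets
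\begin{align*}
  U_N&:=\{f\in\cS_+:\ \langle\psi_{\lambda,t_0},T_{00}(f)\psi_{\lambda,t_0}\rangle<-N\text{ for some }\lambda,t_0\},\\
  U'_N&:=\{f\in\cS_+:\ f>0\text{ on }[-N,N]\}.
\end{align*}
Adding a small Gaussian shows that $U_N'$ is dense. Any $f\in\cS_+$ can be approximated by a compactly supported element of $\cS_+$. To this we may add a small multiple of $g^2$, where $g\in C_0^\infty(\R)$ has a simple zero outside that support. By \ref{it:zero} the sum lies in $U_N$, so $U_N$ is dense as well. By Baire's theorem, $\bigcap_N(U_N\cap U'_N)$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Suppose that $T'$ satisfies a canonical QEI with constant $C$. Write the vector of Theorem~\ref{thm:timelike} as $\psi=X(\varphi)\Omega$ with a tensor-valued Schwartz function $\varphi$. Let $\psi_i$ be obtained by applying $X_i(\varphi)$ to the vacuum of the given theory. Then $\|\psi_i\|\to1$.

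By translation invariance, $\langle\psi_i,T_i(x;e_0)\psi_i\rangle$ is the three-point distribution in the difference variables, evaluated on $\overline{\varphi(\cdot+x)}\otimes\varphi(\cdot+x)$. A convergent sequence in $\cS'$ converges uniformly on compact sets of test functions. Hence $\langle\psi_i,T_i(te_0;e_0)\psi_i\rangle\to p_\psi(t)$ locally uniformly in $t$.

For real $g\in C_0^\infty(\R)$, the QEI with test function $g(\lambda_i\,\cdot)$ reads
\[
  \int dt\,g(t)^2\langle\psi_i,T_i(te_0;e_0)\psi_i\rangle
  \geq-C\,\|\psi_i\|^2\int d\omega\,(\lambda_i^{-2}+\omega^2)^{d/2}|\tilde g(\omega)|^2 .
\]
Letting $i\to\infty$, we conclude that
\begin{equation}\label{eq:homog}
  \int dt\,g(t)^2p_\psi(t)\geq-C\,|g|_{d/2}^2 .
\end{equation}

Choose $\zeta\in C_0^\infty(\R)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$, and put
\[
  g_j(t):=t\,\zeta(2^{-j}t),\qquad g^{(N)}:=\frac1N\sum_{j=1}^Ng_j .
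\]
Then $|g^{(N)}(t)|\leq|t|$ and $g^{(N)}(t)\to t$. So for $g=g^{(N)}$ the left-hand side of \eqref{eq:homog} tends to $-\mu<0$. We reach a contradiction once we show that $|g^{(N)}|_{d/2}\to0$.

For $d\geq4$ this follows from $|g_j|_{d/2}^2=2^{j(3-d)}|g_0|^2_{d/2}$. For $d=3$, the map $g\mapsto2g(\cdot/2)$ takes $g_j$ to $g_{j+1}$. On Fourier transforms, it acts as a unitary dilation of $L^2(\R,|\omega|^3d\omega)$. Its powers tend weakly to zero, as one sees on functions with compact support in $\R\setminus\{0\}$. It therefore has no nonzero fixed vector, and the mean ergodic theorem gives $|g^{(N)}|_{3/2}\to0$.
\end{proof}

\section{Failure of QEIs in examples}\label{sec:examples}

It remains to find obstructing fields. We evaluate $\kappa_X$ for scalars and for the stress-energy tensor, and then turn to specific models.

\subsection{Scalar fields}

\begin{prop}\label{prop:scalar}
Every nontrivial scalar primary $X$ has $\kappa_X\neq0$. Hence it is obstructing if $\Delta<d-1$.
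\end{prop}

\begin{proof}
For $\ell=0$, \eqref{eq:3pt} reads $W_+=C_XV_3^2S$. The Ward identity fixes $C_X$ to be a nonzero, $d$-dependent multiple of $\Delta$ times the normalization of $\langle XX\rangle$ \cite{OP94}. In the configuration of Definition~\ref{def:kappa}, $V_3=-i$ and $S>0$.
\end{proof}

\subsection{The stress-energy tensor}

The field $T$ has twist $d-2$, so it is obstructing exactly if $\kappa_T\neq0$. For even $d\geq4$, its three-point function is a linear combination
\begin{equation}\label{eq:ttt}
  \langle TTT\rangle=\ns\langle TTT\rangle_{\mathrm s}+\nf\langle TTT\rangle_{\mathrm f}+\nv\langle TTT\rangle_{\mathrm v}
\end{equation}
of those of a conformally coupled free scalar, a free massless Dirac field, and a free field strength $F$ of rank $d/2$ \cite{OP94,Zhi12}. For $d=4$, $F$ is the Maxwell field. By the Ward identity, $\langle TT\rangle$ decomposes with the same coefficients. For $d=3$, \eqref{eq:ttt} holds for the parity-even part, without the last term. The conformal collider bounds state that all coefficients are nonnegative \cite{HM08,Mel19}.

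\begin{prop}\label{prop:T}
Let $d=3$, or let $d\geq4$ be even. Then $\kappa_T=\ns\kappa_{\mathrm s}$ with a constant $\kappa_{\mathrm s}>0$ which depends only on $d$.
\end{prop}

\begin{proof}
By linearity it suffices to treat the three free theories. All points lie in the complex span of $k$ and $n$, and all derivatives in $T(\cdot\,;k)$ and $T(\cdot\,;n)$ are tangent to this plane. Every term in the Wick expansion contains a contraction between $T(\cdot\,;k)$ and one of the factors $T(\cdot\,;n)$.

For the Dirac field, $\slashed k=\slashed k\slashed n\slashed k$ shows that $T(\cdot\,;k)$ is bilinear in $\slashed k\psi$ and $\bar\psi\slashed k$. The same holds with $k$ and $n$ exchanged. The contractions at separation $x$ are proportional to $\slashed k\slashed x\slashed n$ or $\slashed n\slashed x\slashed k$, which vanish for $x$ in the plane. So $\kappa_{\mathrm f}=0$.

For the field strength, $T(\cdot\,;k)$ is bilinear in the components $F(k,e_{i_2},\dots,e_{i_{d/2}})$ with transverse unit vectors $e_i$, and likewise for $n$. The two-point function of $F(b_1,\dots,b_{d/2})$ and $F(b'_1,\dots,b'_{d/2})$ is proportional to $\det(b_i\cdot I(x)b_j')$, where $I(x)b=b-2x(x\cdot b)/x^2$. For $x$ in the plane, $k\cdot I(x)n=0$ and $k\cdot I(x)e_i=0$. So one row of the determinant vanishes, and $\kappa_{\mathrm v}=0$.

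For the scalar field, $T(\cdot\,;k)={:}(\partial_u\phi)^2{:}-\xi\,\partial_u^2{:}\phi^2{:}$ with $\xi=\frac{d-2}{4(d-1)}\neq0$. The vector
\[
  \chi={:}\big((1-2\xi)(\partial_v\phi)^2-2\xi\,\phi\,\partial_v^2\phi\big){:}\,(ie_0)\,\Omega
\]
has two particles. Let $\phi^-$ be the annihilation part of $\phi$. We integrate \eqref{eq:form} over $s$. The total derivative drops out, and
\[
  \kappa_{\mathrm s}\int\frac{ds}{(1+s^2)^{\nu+2}}=2\int ds\,\big\|\partial_u\phi^-(sk)\chi\big\|^2 .
\]
The vector $\partial_u\phi^-(sk)\chi$ is a combination of the linearly independent vectors $\partial_v^j\phi(ie_0)\Omega$, $j=0,1,2$. The coefficient for $j=2$ is $-2\xi\langle\Omega,\partial_u\phi(sk)\phi(ie_0)\Omega\rangle\neq0$. So $\kappa_{\mathrm s}>0$.
\end{proof}

In four dimensions, this gives a necessary and sufficient condition on the vectors created by $T$.

\begin{cor}\label{cor:4d}
A four-dimensional CFT with $\ns\neq0$ satisfies no QEI, not even on $\cE_T$. If $\ns=0$ and $\nf,\nv\geq0$, then a canonical QEI holds on $\cE_T$.
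\end{cor}

\begin{proof}
The first statement combines Proposition~\ref{prop:T} with Theorem~\ref{thm:main}. For the second, we use that the free massless Dirac and Maxwell fields satisfy \eqref{eq:qei} with $c_g=C|g|_2^2$ \cite{FM03,FP03}. Given $\psi=T(\varphi)\Omega\in\cE_T$, let $\psi_{\mathrm f}$ and $\psi_{\mathrm v}$ be the two-particle vectors formed with the same $\varphi$ in these theories. By \eqref{eq:ttt} and its two-point analogue,
\[
  \langle\psi,T_{00}(g^2)\psi\rangle\geq-c_g\big(\nf\|\psi_{\mathrm f}\|^2+\nv\|\psi_{\mathrm v}\|^2\big)=-c_g\|\psi\|^2 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:free}
The remaining case $\ns=0$ has been analysed with bootstrap methods. Meltzer \cite[Sec.~4.1]{Mel19} showed that saturation of a collider bound forces the leading spin-four operator either to be conserved or to decouple from $T\times T$; see \cite{CC26} for quantitative versions. A conserved spin-four current is taken to characterize free theories. An exception arises when that operator has twist exactly $2(d-2)$, as in certain limits of infinite central charge \cite{HKPV22}. To the extent that these arguments apply, Corollary~\ref{cor:4d} covers every interacting four-dimensional CFT. We have not rederived them from the Wightman axioms.
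\end{rem}

\subsection{Superconformal and Ising models}

For the following models we assume, as is customary, that they define CFTs in the sense of Section~\ref{sec:primaries}. The input consists of standard data on their spectra and anomalies.

In superconformal theories with $\mathcal N=2$ or $\mathcal N=4$ in $d=4$, and in those in $d=5$ and $d=6$, the multiplet of $T$ contains a scalar of dimension $d-2$ \cite{CDI19}. By Proposition~\ref{prop:scalar} and Theorem~\ref{thm:main}, none of these theories satisfies a QEI. This includes $\mathcal N=4$ super Yang--Mills theory at every coupling and every rank.

For $\mathcal N=1$ in $d=4$, $\langle TTT\rangle$ is a combination of the expressions for a free chiral and a free vector multiplet \cite{Osb99}. Their anomaly coefficients $(\mathsf a,\mathsf c)$ are $(\frac1{48},\frac1{24})$ and $(\frac3{16},\frac18)$. The first contains two real scalars and the second none, so $\ns=24(3\mathsf c-2\mathsf a)$. Thus there is no QEI unless $\mathsf a/\mathsf c$ has the free vector value $\frac32$.

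The three-dimensional Ising CFT has a scalar of dimension $0.518\ldots<2$ \cite{KPSV16}. By Theorem~\ref{thm:canonical}, there is no canonical QEI in this model, nor in any massive theory which has it as a short-distance limit.

\section{Conclusion and outlook}\label{sec:conclusion}

The QEI of two-dimensional conformal field theory does not extend to $d\geq4$. It is ruled out by any scalar of dimension below $d-1$ and by any nonzero value of $\kappa_T$. In four dimensions, only theories on the face $\ns=0$ of the collider bounds can satisfy it. The proof uses a single conformal multiplet, and so it does not depend on the strength of the interaction. Three questions are left open.

\paragraph{What happens for a Gaussian sampling function?}
Theorem~\ref{thm:main} disproves \eqref{eq:qei} as a statement about all test functions, and shows that unboundedness is generic among positive sampling functions. It does not decide the case of a prescribed function without zeros. For such $f$, the leading term under dilations is $\lambda^{d-1}f(t_0)\int dt\,p_\psi(t)$. A violation of the averaged weak energy condition would therefore give failure for all $f$, but we have not found one.

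\paragraph{Is there a weaker bound in three dimensions?}
For $d=3$ the second moment is invariant under dilations, and the right-hand side of \eqref{eq:growth} stays finite. We have excluded canonical bounds only. A QEI in which $c_g$ involves a stronger norm of $g$ is compatible with our results.

\paragraph{Does spatial averaging restore a bound?}
The negative energy in the vectors $\psi_\lambda$ is concentrated on the scale $1/\lambda$. Our argument therefore does not contradict the conjectured bounds on spacetime averages \cite{FLP16,FFKP24}. It does show that, for the theories and sampling functions of Theorem~\ref{thm:main}, a bound on the spacetime-averaged energy density cannot stay finite as the spatial width of the average tends to zero.

\begin{thebibliography}{HKPV22}
\small

\bibitem[BC16]{BC16} H.~Bostelmann and D.~Cadamuro, Negative energy densities in integrable quantum field theories at one-particle level, \emph{Phys. Rev. D} \textbf{93} (2016) 065001.

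\bibitem[BCF13]{BCF13} H.~Bostelmann, D.~Cadamuro and C.~J.~Fewster, Quantum energy inequality for the massive Ising model, \emph{Phys. Rev. D} \textbf{88} (2013) 025019.

\bibitem[BCM24]{BCM24} H.~Bostelmann, D.~Cadamuro and J.~Mandrysch, Quantum energy inequalities in integrable models with several particle species and bound states, \emph{Ann. Henri Poincar\'e} \textbf{25} (2024).

\bibitem[CC26]{CC26} C.-H.~Chang and C.~C\'ordova, Conformal collider bounds for interacting CFTs, arXiv:2612.35609.

\bibitem[CDI19]{CDI19} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, Multiplets of superconformal symmetry in diverse dimensions, \emph{JHEP} \textbf{03} (2019) 163.

\bibitem[CPPR11]{CPPR11} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, Spinning conformal correlators, \emph{JHEP} \textbf{11} (2011) 071.

\bibitem[EGJ65]{EGJ65} H.~Epstein, V.~Glaser and A.~Jaffe, Nonpositivity of the energy density in quantized field theories, \emph{Nuovo Cimento} \textbf{36} (1965) 1016.

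\bibitem[FE98]{FE98} C.~J.~Fewster and S.~P.~Eveson, Bounds on negative energy densities in flat spacetime, \emph{Phys. Rev. D} \textbf{58} (1998) 084010.

\bibitem[Few05]{Few05} C.~J.~Fewster, Energy inequalities in quantum field theory, arXiv:math-ph/0501073.

\bibitem[FFKP24]{FFKP24} J.~R.~Fliss, B.~Freivogel, E.-A.~Kontou and D.~Pardo Santos, How negative can null energy be in large $N$ CFTs?, arXiv:2412.10618.

\bibitem[FH05]{FH05} C.~J.~Fewster and S.~Hollands, Quantum energy inequalities in two-dimensional conformal field theory, \emph{Rev. Math. Phys.} \textbf{17} (2005) 577.

\bibitem[FLP16]{FLP16} K.~Farnsworth, M.~A.~Luty and V.~Prilepina, Positive energy conditions in 4D conformal field theory, \emph{JHEP} \textbf{10} (2016) 001.

\bibitem[FM03]{FM03} C.~J.~Fewster and B.~Mistry, Quantum weak energy inequalities for the Dirac field in flat spacetime, \emph{Phys. Rev. D} \textbf{68} (2003) 105010.

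\bibitem[FO08]{FO08} C.~J.~Fewster and L.~W.~Osterbrink, Quantum energy inequalities for the non-minimally coupled scalar field, \emph{J. Phys. A} \textbf{41} (2008) 025402.

\bibitem[For78]{For78} L.~H.~Ford, Quantum coherence effects and the second law of thermodynamics, \emph{Proc. R. Soc. Lond. A} \textbf{364} (1978) 227.

\bibitem[FP03]{FP03} C.~J.~Fewster and M.~J.~Pfenning, A quantum weak energy inequality for spin-one fields in curved space-time, \emph{J. Math. Phys.} \textbf{44} (2003) 4480.

\bibitem[FR25]{FR25} J.~R.~Fliss and A.~Rolph, Curious QNEIs from QNEC: new bounds on null energy in quantum field theory, arXiv:2510.26247.

\bibitem[FS25]{FS25} B.~Freivogel and H.~Stoffels, On the positivity of light-ray operators, arXiv:2501.08386.

\bibitem[HKPV22]{HKPV22} K.-W.~Huang, R.~Karlsson, A.~Parnachev and S.~Valach, Freedom near lightcone and ANEC saturation, arXiv:2210.16274.

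\bibitem[HM08]{HM08} D.~M.~Hofman and J.~Maldacena, Conformal collider physics: energy and charge correlations, \emph{JHEP} \textbf{05} (2008) 012.

\bibitem[KPSV16]{KPSV16} F.~Kos, D.~Poland, D.~Simmons-Duffin and A.~Vichi, Precision islands in the Ising and $O(N)$ models, \emph{JHEP} \textbf{08} (2016) 036.

\bibitem[KS20]{KS20} E.-A.~Kontou and K.~Sanders, Energy conditions in general relativity and quantum field theory, \emph{Class. Quantum Grav.} \textbf{37} (2020) 193001.

\bibitem[Mel19]{Mel19} D.~Meltzer, Higher spin ANEC and the space of CFTs, \emph{JHEP} \textbf{07} (2019) 001.

\bibitem[OG03]{OG03} K.~D.~Olum and N.~Graham, Static negative energies near a domain wall, \emph{Phys. Lett. B} \textbf{554} (2003) 175.

\bibitem[OP94]{OP94} H.~Osborn and A.~Petkou, Implications of conformal invariance in field theories for general dimensions, \emph{Ann. Phys.} \textbf{231} (1994) 311.

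\bibitem[Osb99]{Osb99} H.~Osborn, $\mathcal N=1$ superconformal symmetry in four-dimensional quantum field theory, \emph{Ann. Phys.} \textbf{272} (1999) 243.

\bibitem[SW64]{SW64} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, 1964.

\bibitem[Zhi12]{Zhi12} A.~Zhiboedov, A note on three-point functions of conserved currents, arXiv:1206.6370.

\bibitem[Zhi14]{Zhi14} A.~Zhiboedov, On conformal field theories with extremal $a/c$ values, \emph{JHEP} \textbf{04} (2014) 038.

\end{thebibliography}

\end{document}
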